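\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\title{Validity and Breakdown of Averaging for Schr\"odinger Equations with a Highly Oscillatory Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
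We study the cubic Schr\"odinger equation on $\RR^d$ with nonlinear coefficient $\gamma+a\omega^\alpha g(\omega t)$, where $g$ is periodic with mean zero, $0\le\alpha\le1$ and $\omega\to\infty$. This is the standard model of nonlinearity management. Averaging is known to hold for $\alpha=0$. For strong management, $\alpha=1$, a quasilinear averaged equation has been derived formally. We prove that the critical exponent is $\alpha=1/2$, in every dimension. For $\alpha<1/2$, averaging holds for all Schwartz data. For $1/2<\alpha\le1$ it fails: for generic data, a fixed amount of mass reaches wave numbers of order $\sqrt\omega$ in a time which tends to zero. In particular, the averaged equation of strong management does not describe the dynamics. For $\alpha=1/2$ we obtain the sharp constant, in terms of the integrals of the density along lines. If $d=1$ and $g=\cos$, it is the critical mass $\sqrt2\,\pi/a$.
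\end{abstract}

\section{Introduction}

We consider, for large $\omega$, the initial value problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u+\big(\gamma+A\,g(\omega t)\big)|u|^2u=0,\qquad u(0)=u_0,\qquad x\in\RR^d.
\end{equation}
Here $\gamma\in\RR$, the function $g(\tau)=\sum_{n\neq0}g_ne^{in\tau}$ is real, and $A=a\omega^\alpha$. The equation describes a Bose--Einstein condensate whose scattering length is modulated through a Feshbach resonance, or a beam in a layered Kerr medium. Such {\it nonlinearity management} was proposed as a way to create and stabilize solitary waves, in analogy with Kapitza's pendulum \cite{ACKM,KTFM,SU}.

If $A$ is fixed, Cazenave and Scialom \cite{CS} proved, for energy-subcritical nonlinearities, that $u$ converges to the solution of
\begin{equation}\label{av}
i\partial_tv+\Delta v+\gamma|v|^2v=0,\qquad v(0)=u_0.
\end{equation}
The oscillation leaves no trace in this limit. Formally, it does leave one in the regime of {\it strong management}, $A=a\omega$. Let $G_0$ be the primitive of $g$ with mean zero. Substituting $u=e^{iaG_0(\omega t)|z|^2}z$ and averaging the coefficients, one obtains
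\begin{equation}\label{strong}
i\partial_tz+\Delta z+\gamma|z|^2z+a^2\langle G_0^2\rangle\Big(\big|\nabla|z|^2\big|^2+2|z|^2\Delta|z|^2\Big)z=0.
\end{equation}
This equation was derived in \cite{PKFZ,ZP} and studied in higher dimensions in \cite{KPS}. To our knowledge, it has not been decided whether it approximates \eqref{nls}.

\smallskip
\noindent{\it Question: How large may $A$ be for averaging to remain valid? In particular, is \eqref{strong} the limit of \eqref{nls} when $A=a\omega$?}
\smallskip

A formal argument suggests the answer. The $n$-th harmonic of $g$ converts the slowly varying wave $v$ into pairs of waves with wave vectors $\pm k$, where $2|k|^2=n\omega$. These travel in opposite directions with speed $c=\sqrt{2n\omega}$. If $v$ is real, their amplitudes along a line satisfy
\begin{equation}\label{twowave}
\partial_tp+c\,\partial_sp=\kappa q,\qquad\partial_tq-c\,\partial_sq=\kappa p,\qquad\kappa=A|g_n||v|^2.
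\end{equation}
Amplification competes with escape from the region occupied by $v$. Amplification wins when $\int\kappa\dd s>c\pi/2$. We therefore introduce
\begin{equation}\label{GammaX}
\Gamma\equiv\max_{n\ge1}\frac{|g_n|}{\sqrt{2n}},\qquad
X(f)\equiv\sup_{y\in\RR^d,\ |e|=1}\ \int_\RR|f(y+se)|^2\dd s.
\end{equation}

We prove that this criterion governs the nonlinear problem. Averaging holds if $\alpha<1/2$, and also if $\alpha=1/2$ and
\[
a\,\Gamma\,X(v(t))<\pi/2
\]
on the time interval considered (Theorem~\ref{thm:valid}). The constant $\pi/2$ is sharp (Theorem~\ref{thm:critical}). In dimension one $X$ is the conserved mass, so there is a critical mass (Corollary~\ref{cor:1d}). If $1/2<\alpha\le1$, averaging is unstable at {\it every} non-zero Schwartz datum, and it fails for a generic fixed datum (Theorem~\ref{thm:super}). The second question thus has a negative answer, and no other averaged equation for $z$ can replace \eqref{strong} (Corollary~\ref{cor:no}).

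\subsection{Outline of the paper}

Section~\ref{sec:review} sets up approximate solutions and the linearized equation, and recalls the Weyl calculus. The main results are stated in section~\ref{sec:main}. Sections~\ref{sec:conv} and~\ref{sec:emit} deduce them from two statements on the linearized flow, Propositions~\ref{prop:bounded} and~\ref{prop:growth}. These are proved in section~\ref{sec:linear}. Appendix~\ref{app:approx} constructs the approximate solutions, and Appendix~\ref{app:escape} constructs an escape function with an almost optimal bound.

\subsection{Remarks on related work}

\begin{enumerate}[(1)]
\item The closest rigorous result known to us is \cite{CS}. It treats $H^1$ data and fixed $A$. We require smooth data, and reach the largest possible amplitudes.
\item Parametric resonance in modulated condensates is well known in physics. It produces Faraday patterns \cite{SLV}, and it produces the matter-wave jets observed by Clark, Gaj, Feng and Chin \cite{CGFC}. The latter authors explain their threshold by the competition between gain and escape described above.
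\item The constant $\pi/2$ for \eqref{twowave} is the classical threshold of the backward-wave oscillator \cite{Harris}. For the equivalent Zakharov--Shabat problem see Klaus and Shaw \cite{KS}. Lyapunov functions for $2\times2$ hyperbolic systems were related to a Riccati equation by Bastin and Coron \cite{BC}. We use such functions as pseudodifferential weights, in the manner of Doi \cite{Doi}.
\item The passage from linear to nonlinear instability follows the scheme of Guo and Strauss \cite{GS} and Grenier \cite{Grenier}. We apply it to a profile equation with an additional phase variable, as in Joly, M\'etivier and Rauch \cite{JMR}. Resonant instabilities of large WKB solutions of hyperbolic systems were analyzed by Lu and Texier \cite{LT}.
\end{enumerate}

\subsection{Notation and function spaces}

Throughout,
\[
h=\omega^{-1/2},\qquad\tau=\omega t,\qquad\sigma=A/\omega=ah^{2-2\alpha},\qquad G(\tau)=\int_0^\tau g.
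\]
Thus $\sigma=ah$ if $\alpha=1/2$, and $\sigma=a$ if $\alpha=1$. The $L^2$ norm is written $\|\cdot\|$, and the mean over a period in $\tau$ is written $\langle\cdot\rangle$. We set $D=-i\nabla$ and let $\Pi_R$ be the Fourier projection onto $\{|k|>R\}$. The Schwartz space is $\cS$, and $f=O_\cS(\nu)$ means that every Schwartz seminorm of $f$ is $O(\nu)$. The class $S^0$ consists of the scalar or matrix symbols $Q(x,\xi)$ which are bounded together with all their derivatives; $O_{S^0}(\nu)$ is defined likewise. Constants never depend on $h$.

For $m>d/2$, problem \eqref{nls} is locally well-posed in $H^m$. A solution continues, and keeps any higher regularity, as long as it remains bounded \cite{Caz}.

\section{Approximate solutions and the linearized equation}\label{sec:review}

In the fast time, \eqref{nls} reads
\begin{equation}\label{fast}
\cE[u]\equiv i\partial_\tau u+h^2\Delta u+\big(h^2\gamma+\sigma g(\tau)\big)|u|^2u=0.
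\end{equation}

\subsection{Approximate solutions}

Slowly varying approximate solutions exist to all orders. The issue will be their stability. The next lemma is proved in Appendix~\ref{app:approx}.

\begin{Lemma}\label{lem:approx}
Let $g$ be smooth, $u_0\in\cS$ and $N\in\mathbb N$.
\begin{enumerate}[(a)]
\item Let $0\le\alpha\le1/2$, and let $v\in C([0,T];\cS)$ solve \eqref{av}. There is $U$ with $U(0)=u_0$ such that, for $0\le t\le T$,
\[
U-v=O_\cS(\sigma),\qquad\cE[U]=O_\cS(h^N).
\]
\item Let $0\le\alpha\le1$. There is $U$ with $U(0)=u_0$ such that, for $0\le t\le h^{1/2}$,
\[
U-e^{i\sigma G(\tau)|u_0|^2}u_0=O_\cS(h^{1/2}),\qquad\cE[U]=O_\cS(h^N).
\]
\end{enumerate}
\end{Lemma}

\subsection{The linearized equation}

Put $L_\phi w=2|\phi|^2w+\phi^2\bar w$. The principal part of the linearization of \eqref{fast} at a function $\phi(\tau,x)$ is
\begin{equation}\label{lin}
i\partial_\tau w+h^2\Delta w+\sigma g(\tau)L_\phi w=0.
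\end{equation}
The vector $W=(w,\bar w)$ solves $\partial_\tau W=\cA(\tau,x,hD)W$, where
\begin{equation}\label{matrix}
\cA=-i|\xi|^2J+\sigma B,\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=ig\begin{pmatrix}2|\phi|^2&\phi^2\\-\bar\phi^2&-2|\phi|^2\end{pmatrix}.
\end{equation}

\subsection{Weyl calculus}\label{sec:weyl}

Let $Q^w=Q^w(x,hD)$ be the semiclassical Weyl quantization of $Q$. We use the following facts, which hold uniformly on bounded subsets of $S^0$; see \cite[Chapter~4]{Zworski}, and \cite{LN} for the matrix form of the third.
\begin{enumerate}[(W1)]
\item $Q^w$ is bounded on $L^2$.
\item $Q_1^wQ_2^w=(Q_1Q_2)^w+O(h)$ in operator norm.
\item If $Q(x,\xi)$ is Hermitian and non-negative, then $Q^w\ge-Ch$.
\item The symbols of $|hD|^2Q^w$ and $Q^w|hD|^2$ are exactly $|\xi|^2Q\mp ih\,\xi\cdot\nabla_xQ-\frac{h^2}4\Delta_xQ$.
\end{enumerate}

\section{The threshold for averaging}\label{sec:main}

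The following assumptions are in force for the rest of the paper.

\smallskip
\noindent{\bf Hypotheses (G):} {\em $d\ge1$ and $\gamma\in\RR$. The function $g$ is real, smooth and $2\pi$-periodic, with $\langle g\rangle=0$ and $g\not\equiv0$. The amplitude is $A=a\omega^\alpha$, with $a>0$ and $0\le\alpha\le1$.}

\subsection{Validity of averaging}

\begin{theorem}[Convergence below the threshold]\label{thm:valid}
Let $v\in C([0,T];\cS)$ solve \eqref{av}. Assume that $\alpha<1/2$, or that
\begin{equation}\label{sub}
\alpha=\frac12\qquad\text{and}\qquad a\,\Gamma\sup_{0\le t\le T}X(v(t))<\frac\pi2.
\end{equation}
Let $m\ge d+1$ be an integer, and let $\|u_0^\omega-u_0\|_{H^m}\le\omega^{-m}$. Then, for $\omega$ large, the solution $u^\omega$ of \eqref{nls} with datum $u^\omega_0$ exists on $[0,T]$, and
\[
\sup_{0\le t\le T}\|u^\omega(t)-v(t)\|_{H^m}\le C\omega^{\alpha-1}.
\]
\end{theorem}

\subsection{Breakdown of averaging}

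\begin{Definition}\label{def:unstable}
We say that averaging is {\em unstable at $u_0$} if the following holds for every $M\in\mathbb N$. There are $c,C>0$ and, for all large $\omega$, data $u_0^\omega\in H^\infty$ and times $t_\omega\ge0$, such that the solution $u^\omega$ exists on $[0,t_\omega]$ and
\begin{equation}\label{emission}
\|u_0^\omega-u_0\|_{H^M}\le\omega^{-M},\qquad t_\omega\le C\,\frac{\log\omega}{A},\qquad\big\|\Pi_{c\sqrt\omega}\,u^\omega(t_\omega)\big\|\ge c.
\end{equation}
\end{Definition}

\begin{theorem}[Sharpness of the constant]\label{thm:critical}
Let $\alpha=1/2$. If $u_0\in\cS$ is real and $a\,\Gamma X(u_0)>\pi/2$, then averaging is unstable at $u_0$.
\end{theorem}

\begin{theorem}[Large amplitudes]\label{thm:super}
Let $1/2<\alpha\le1$.
\begin{enumerate}[(a)]
\item Averaging is unstable at every non-zero $u_0\in\cS$.
\item Let $s\ge2d+2$ be an integer. For every $u_0$ in a residual subset of $H^s$ there are $c>0$, $\omega_j\to\infty$ and $t_j\to0^+$ such that the solutions of \eqref{nls} with the fixed datum $u_0$ exist on $[0,t_j]$ and satisfy
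\[
\big\|\Pi_{c\sqrt{\omega_j}}\,u^{\omega_j}(t_j)\big\|\ge c.
\]
\end{enumerate}
\end{theorem}

We record two consequences before turning to the proofs.

\begin{Corollary}[Strong management has no averaged equation]\label{cor:no}
Let $A=a\omega$, and let $u_0$ belong to the residual set of Theorem~\ref{thm:super}. There are no $T>0$ and $z\in C([0,T];L^2)$ such that
\[
\sup_{0\le t\le T}\big\|u^\omega(t)-e^{iaG_0(\omega t)|z(t)|^2}z(t)\big\|\to0\qquad\text{as }\omega\to\infty.
\]
\end{Corollary}

\begin{proof}
By dominated convergence, $(\vartheta,f)\mapsto e^{i\vartheta|f|^2}f$ is continuous from $\RR\times L^2$ to $L^2$. The proposed approximations therefore lie in a compact subset of $L^2$. On such a set $\Pi_R\to0$ uniformly as $R\to\infty$, and this contradicts Theorem~\ref{thm:super}(b).
\end{proof}

\begin{Corollary}[Critical mass on the line]\label{cor:1d}
Let $d=1$, $A=a\sqrt\omega$, $u_0\in\cS$ and $M_\star=\pi/(2a\Gamma)$. If $\|u_0\|^2<M_\star$, the conclusion of Theorem~\ref{thm:valid} holds for every $T$. If $u_0$ is real and $\|u_0\|^2>M_\star$, averaging is unstable at $u_0$. For $g=\cos$ one has $M_\star=\sqrt2\,\pi/a$.
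\end{Corollary}

\begin{proof}
For $d=1$, equation \eqref{av} has a global Schwartz solution, and $X(v(t))=\|v(t)\|^2=\|u_0\|^2$.
\end{proof}

\begin{Remark}
For $\alpha=1/2$ we do not decide the case of equality in \eqref{sub}, or that of data above the threshold whose phase is not constant. The results are asymptotic in $\omega$, so they do not exclude stabilization at moderate frequencies.
\end{Remark}

\section{Convergence below the threshold; proof of Theorem~\ref{thm:valid}}\label{sec:conv}

The time interval has length $Th^{-2}$ in the variable $\tau$. Gronwall's inequality bounds the flow of \eqref{lin} on it only by $e^{CA}$. The main point is the following uniform bound, proved in section~\ref{sec:proofbounded}.

\begin{Proposition}\label{prop:bounded}
Under the assumptions of Theorem~\ref{thm:valid}, let $\phi(\tau)=v(h^2\tau)$. For $h$ small, solutions of \eqref{lin} satisfy $\|w(\tau)\|\le C\|w(\tau')\|$ for $0\le\tau'\le\tau\le Th^{-2}$.
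\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Take $U$ from Lemma~\ref{lem:approx}(a) with $N=2m+2$, and set $w=u^\omega-U$. We use the norm $|w|_m=\sum_{|\beta|\le m}\|(h\partial)^\beta w\|$. Then $|w(0)|_m\le Ch^{2m}$ and $\|w\|_{L^\infty}\le Ch^{-d/2}|w|_m$.

The function $w$ solves \eqref{lin} with right-hand side
\[
\mathcal N=-\cE[U]-h^2\gamma L_Uw-\sigma g(L_U-L_\phi)w-(h^2\gamma+\sigma g)\big(2U|w|^2+\bar Uw^2+|w|^2w\big).
\]
Recall that $\sigma\le ah$ and $U-\phi=O_\cS(h)$. Moser's product inequality is invariant under scaling, so it holds for $|\cdot|_m$ uniformly in $h$. Hence, as long as $\|w\|_{L^\infty}\le h$,
\[
|\mathcal N|_m\le Ch^2\big(|w|_m+h^{2m}\big).
\]
For $|\beta|\le m$, the commutator of $(h\partial)^\beta$ with $\sigma gL_\phi$, applied to $w$, has norm at most $Ch^2|w|_m$. Applying Proposition~\ref{prop:bounded} and Duhamel's formula to each $(h\partial)^\beta w$, we get
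\[
|w(\tau)|_m\le Ch^{2m}+Ch^2\int_0^\tau|w(\tau')|_m\dd\tau'.
\]
Thus $|w|_m\le Ch^{2m}$, and so $\|w\|_{L^\infty}=o(h)$. By continuity the solution exists, and these bounds hold, up to $\tau=Th^{-2}$. Finally, $\|w\|_{H^m}\le Ch^m\le C\sigma$ and $U-v=O_\cS(\sigma)$.
\end{proof}

\section{Emission of short waves; proof of Theorems~\ref{thm:critical} and~\ref{thm:super}}\label{sec:emit}

From now on $m=d+1$. In this section $u_0$ is as in Theorem~\ref{thm:critical} or Theorem~\ref{thm:super}(a), and
\begin{equation}\label{phi}
\phi=u_0\quad\text{if }\alpha<1,\qquad\phi=e^{iaG(\tau)|u_0|^2}u_0\quad\text{if }\alpha=1.
\end{equation}
Put $\eta=\min(2\alpha-1,2-2\alpha)$ if $1/2<\alpha<1$, and $\eta=1/2$ if $\alpha\in\{1/2,1\}$.

The next proposition, proved in section~\ref{sec:linear}, gives an upper bound on the growth of solutions of \eqref{lin}. It also gives an approximate solution which grows almost as fast.

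\begin{Proposition}\label{prop:growth}
There is $\mu_\star>0$ with the following property. For any $0<\mu<\mu_\star<\lambda$ there are $C_0\ge1$ and $\xi_0\neq0$ such that, for $h$ small:
\begin{enumerate}[(i)]
\item $\|\phi\|_{W^{m,\infty}}\le C_0$, and solutions of \eqref{lin} satisfy
\[
\|w(\tau)\|\le C_0e^{\sigma\lambda(\tau-\tau')}\|w(\tau')\|,\qquad\tau\ge\tau'.
\]
\item Let $\tau_\star>0$ and $E(\tau)=e^{\sigma\mu(\tau-\tau_\star)}$. There is a $\CC^2$-valued function $Z(\tau,x)$ on $[0,\tau_\star]\times\RR^d$ such that
\begin{gather*}
\|Z(\tau_\star)\|\ge C_0^{-1},\qquad\|Z\|_{H^m}\le C_0E,\qquad\|Z\|_{H^k}\le C(k)E\quad\text{for all }k,\\
\big\|\partial_\tau Z-\cA(\tau,x,\xi_0+hD)Z\big\|_{H^m}\le C\sigma h^\eta E.
\end{gather*}
The constants do not depend on $\tau_\star$.
\end{enumerate}
If $\alpha>1/2$, then $\mu_\star=\mu_\star(\|u_0\|_{L^\infty})$ for a continuous function $\mu_\star(\cdot)$, and in addition:
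\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Let $s\ge2d+2$, $0\ne u_\star\in H^s$ and $0<\mu<\mu_\star(\|u_\star\|_{L^\infty})<\lambda$. The same $C_0$ and $\xi_0$ serve for all Schwartz data $u_0$ in some $H^s$-ball about $u_\star$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorems~\ref{thm:critical} and~\ref{thm:super}(a)]
Given $M$, set $K=3M+1$. Choose $\mu<\mu_\star<\lambda<\lambda'$ so close to each other that
\begin{equation}\label{close}
K(\lambda'/\mu-1)<\eta.
\end{equation}
In particular $\lambda'<2\mu$. Define $\tau_\star$ by $E(0)=h^K$. Then
\[
t_\omega\equiv h^2\tau_\star=\frac{K\log\omega}{2\mu A},
\]
which is less than $h^{1/2}$ for $h$ small. Lemma~\ref{lem:approx}(b), with $N=K+2$, provides $U$ such that
\begin{equation}\label{U}
U-\phi=O_\cS(h^\eta),\qquad\cE[U]=O_\cS(\sigma h^\eta E),\qquad0\le\tau\le\tau_\star.
\end{equation}
Below, $C_1,C_2,C_3$ depend only on $C_0,\mu,\lambda,\lambda',g$ and $d$.

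\smallskip
\noindent{\it Step 1: the profile equation.} We seek $u^\omega$ in the form $\mathbf u(\tau,x,\xi_0\cdot x/h)$, with $\mathbf u(\tau,x,\theta)$ periodic in $\theta$. It suffices that $\mathbf u$ solve \eqref{fast} with $h^2\Delta$ replaced by
\[
\Delta_h\equiv(h\nabla_x+\xi_0\partial_\theta)^2.
\]
Let $\cH=H^m(\RR^d\times\TT)$, where $\TT$ carries the normalized measure. This space is an algebra, and $e^{i\tau\Delta_h}$ is unitary on it. So the profile equation is locally well-posed in $\cH$. Smooth solutions continue, and stay smooth, as long as their $\cH$-norm is bounded.

Let $\mathbf w$ solve \eqref{lin} with $\Delta_h$ in place of $h^2\Delta$. For each $\theta_0$, the function $\mathbf w(\tau,x,\theta_0+\xi_0\cdot x/h)$ solves \eqref{lin}. Integrating over $\theta_0$, we see that the bound in (i) holds in $L^2(\RR^d\times\TT)$. Derivatives in $\theta$ commute with the equation. Derivatives in $x$ produce terms of lower order with coefficients $O(\sigma)$. By induction on the order, the propagator over a time $\tau\ge0$ is bounded on $\cH$ by a multiple of $(1+\sigma\tau)^me^{\sigma\lambda\tau}$, and hence by
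\begin{equation}\label{semigroup}
C_1e^{\sigma\lambda'\tau}.
\end{equation}

\noindent{\it Step 2: the nonlinear estimate.} Put $\mathbf z=Z_1e^{i\theta}+\bar Z_2e^{-i\theta}$. By (ii) and \eqref{matrix}, $\mathbf z$ solves the linear profile equation up to $O(\sigma h^\eta E)$ in $\cH$. For a small $\delta>0$, write
\[
\mathbf u=U+\delta\mathbf z+\mathbf r,\qquad\mathbf r(0)=0.
\]
Suppose that $\|\mathbf r\|_\cH\le\delta E$ up to the time $\tau\le\tau_\star$. By \eqref{U}, $\mathbf r$ then solves the linear profile equation with a source of norm at most
\[
\sigma\big(C_2\delta^2E^2+Ch^\eta E\big).
\]
We use \eqref{semigroup} and $\mu<\lambda'<2\mu$ in Duhamel's formula, and obtain
\[
\|\mathbf r(\tau)\|_\cH\le C_3\delta^2E(\tau)^2+Ch^\eta e^{\sigma(\lambda'-\mu)\tau_\star}E(\tau).
\]
By \eqref{close}, $h^\eta e^{\sigma(\lambda'-\mu)\tau_\star}=h^{\eta-K(\lambda'/\mu-1)}\to0$. Fix $\delta\le1$ such that $C_3\delta\le(4C_0)^{-1}$. For $h$ small, a continuity argument shows that $\mathbf u$ exists on $[0,\tau_\star]$ and that
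\begin{equation}\label{rbound}
\|\mathbf r(\tau_\star)\|_\cH\le\frac\delta{3C_0}.
\end{equation}

\noindent{\it Step 3: conclusion.} Let $z_h(\tau,x)=\mathbf z(\tau,x,\xi_0\cdot x/h)$. The initial perturbation $\delta z_h(0)$ is $O(h^{K-M})=o(\omega^{-M})$ in $H^M$.

At time $\tau_\star$, expand $\mathbf u$ in its Fourier series in $\theta$, and integrate by parts once in each oscillating term. Since $\sum_j\|\mathbf u_j\|_{H^1}/(1+|j|)\le C\|\mathbf u\|_\cH$, this gives
\[
(u^\omega,z_h)_{L^2(\RR^d)}=(\mathbf u,\mathbf z)_{L^2(\RR^d\times\TT)}+O(h),\qquad\|z_h\|=\|Z\|+O(h).
\]
With $R=|\xi_0|/(2h)$, we also have $\|z_h-\Pi_Rz_h\|=O(h)$. The function $U$ does not depend on $\theta$, so it is orthogonal to $\mathbf z$. Hence, by \eqref{rbound},
\[
\|\Pi_Ru^\omega(t_\omega)\|\ge\delta\|Z(\tau_\star)\|-\|\mathbf r(\tau_\star)\|_\cH-O(h)\ge\frac\delta{2C_0}.
\]
This proves \eqref{emission}, with $c=\min\big(|\xi_0|/2,\ \delta/(2C_0)\big)$.
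\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}(b)]
Fix $0\neq u_\star\in H^s$. By (iii), there is an open ball $\mathcal B\ni u_\star$ such that the preceding proof, with $M=s$, gives the same constant $c$ for all $u_0\in\mathcal B\cap\cS$.

Let $\mathcal O_j$ be the set of data in $\mathcal B$ for which there are $\omega>j$ and $0<t<1/j$ such that $u^\omega$ exists on $[0,t]$ and $\|\Pi_{c\sqrt\omega}u^\omega(t)\|>c/2$. This set is open, by continuous dependence on the data at fixed $\omega$. Its closure contains $\mathcal B\cap\cS$, by \eqref{emission}. So $\bigcap_j\mathcal O_j$ is residual in $\mathcal B$. Countably many such balls cover $H^s\setminus\{0\}$, which completes the proof.
\end{proof}

\section{The linearized flow; proof of Propositions~\ref{prop:bounded} and~\ref{prop:growth}}\label{sec:linear}

All our upper bounds come from energies $(Q^wW,W)$. When $\sigma$ is small, the off-diagonal part of $Q$ removes the non-resonant terms. The diagonal part then lets transport absorb the resonant gain. In this section $\eps=h+\sigma$.

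\subsection{Reduction to a Riccati inequality}

For a Hermitian symbol $Q(\tau,x,\xi)$, define
\[
\cD Q\equiv\partial_\tau Q+Q\cA+\cA^*Q+h\,\xi\cdot\nabla_x(JQ+QJ).
\]

\begin{Lemma}[Energy inequality]\label{lem:energy}
Let $\phi$ be bounded with all its $x$-derivatives. Let $Q$ and $\partial_\tau Q$ be bounded in $S^0$, with $c_0\le Q\le c_0^{-1}$. Suppose that
\[
\cD Q=2\Lambda Q-\eps P+O_{S^0}(\nu),
\]
where $\Lambda\ge0$ and $P\ge0$ is bounded in $S^0$. Then, for $h$ small, solutions of \eqref{lin} satisfy
\[
\|w(\tau)\|\le2c_0^{-1}e^{(\Lambda+C\nu+C\eps h)(\tau-\tau')}\|w(\tau')\|,\qquad\tau\ge\tau'.
\]
\end{Lemma}

\begin{proof}
By density we may take $w\in H^\infty$. By (W3), $c_0/2\le Q^w\le2/c_0$ for $h$ small. By (W4), the symbol of $i(|hD|^2JQ^w-Q^wJ|hD|^2)$ is
\[
i|\xi|^2[J,Q]+h\,\xi\cdot\nabla_x(JQ+QJ)+O_{S^0}(h^2).
\]
We apply (W2) to the terms containing $\sigma B$, and then (W3) to $P$. This gives
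\begin{align*}
\partial_\tau(Q^wW,W)&=((\cD Q)^wW,W)+O(\eps h)\|W\|^2\\
&\le2(\Lambda+C\nu+C\eps h)(Q^wW,W).
\end{align*}
Gronwall's inequality concludes the proof.
\end{proof}

Let $0<\delta<1/2$, and let $\chi\in C_c^\infty((-\delta,\delta);[0,1])$ equal $1$ near $0$. The resonant part of $g$ and its modulus are
\[
g^{\rm res}(\tau,\xi)=\sum_{n\ge1}\bar g_ne^{-in\tau}\chi(2|\xi|^2-n),\qquad
\beta(\xi)=\sum_{n\ge1}|g_n|\,\chi(2|\xi|^2-n).
\]
Both are Schwartz functions of $\xi$ and vanish near $\xi=0$.

\begin{Lemma}[Riccati inequality]\label{lem:riccati}
Let $\alpha<1$, $\lambda\ge0$, and let $\phi=\phi(t,x)$ depend only on the slow time $t=h^2\tau$. Let $b(t,x,\xi)\ge c_1>0$. Assume that $\phi$, $\partial_t\phi$, $b$, $\partial_tb$ and $\xi\cdot\nabla_xb$ are bounded in $S^0$, and that
\begin{equation}\label{riccati}
2\sigma\lambda b-2h\,\xi\cdot\nabla_xb\ \ge\ \sigma\beta|\phi|^2(1+b^2).
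\end{equation}
Then, for $h$ small, solutions of \eqref{lin} satisfy
\[
\|w(\tau)\|\le C_be^{(\sigma\lambda+C\eps^2)(\tau-\tau')}\|w(\tau')\|,\qquad\tau\ge\tau',
\]
where $C_b$ depends only on $c_1$ and $\sup b$.
\end{Lemma}

\begin{proof}
Set
\[
f(\tau,\xi)=-\sum_{n\ne0}\bar g_ne^{-in\tau}\,\frac{1-\chi(2|\xi|^2-n)}{2|\xi|^2-n}.
\]
Each derivative of the quotient is bounded by a power of $|n|$, and the $g_n$ decay rapidly. So $f$ and $\partial_\tau f$ are bounded in $S^0$. Moreover,
\[
(\partial_\tau+2i|\xi|^2)f=-i(g-g^{\rm res}).
\]
Take
\[
Q=\begin{pmatrix}b&\sigma\psi\\\sigma\bar\psi&b^{-1}\end{pmatrix},\qquad\psi=f\,\phi^2(b+b^{-1}).
\]
Up to $O_{S^0}(\eps^2)$, the diagonal entries of $\cD Q$ are $2h\,\xi\cdot\nabla_xb$ and $-2h\,\xi\cdot\nabla_xb^{-1}$. To the same accuracy, its upper right entry is
\[
\sigma\big((\partial_\tau+2i|\xi|^2)f+ig\big)\phi^2(b+b^{-1})=i\sigma g^{\rm res}\phi^2(b+b^{-1})\equiv\zeta.
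\]
Hence $\cD Q=2\sigma\lambda Q-\eps P+O_{S^0}(\eps^2)$, where
\[
\eps P=\begin{pmatrix}kb&-\zeta\\-\bar\zeta&kb^{-1}\end{pmatrix},\qquad k=2\sigma\lambda-2h\,\xi\cdot\nabla_x\log b.
\]
Inequality \eqref{riccati} says precisely that $k\ge|\zeta|$. So $P\ge0$, and Lemma~\ref{lem:energy} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounded}}\label{sec:proofbounded}

Let $X=\sup_{t\le T}X(v(t))$. Lemma~\ref{lem:escape} provides a function $F(t,x,e)$, $|e|=1$, bounded with all its derivatives, such that
\[
e\cdot\nabla_xF\ge|v|^2,\qquad|F|\le X/2+\delta.
\]
Define
\[
b=\tan\Big(\frac\pi4-\Theta\Big),\qquad\Theta=\frac\sigma h\,\frac{\beta(\xi)}{2|\xi|}\,F\Big(t,x,\frac\xi{|\xi|}\Big).
\]
On the support of $\chi(2|\xi|^2-n)$ we have $2|\xi|\ge\sqrt{2n(1-\delta)}$. Therefore
\[
|\Theta|\le\frac\sigma h\,\frac\Gamma{\sqrt{1-\delta}}\Big(\frac X2+\delta\Big).
\]
If $\alpha<1/2$, then $\sigma/h\to0$. If $\alpha=1/2$, then $\sigma/h=a$ and \eqref{sub} holds. In both cases we can fix $\delta$ so that $|\Theta|$ stays below a constant smaller than $\pi/4$, for $h$ small. Thus $b$ satisfies the bounds required in Lemma~\ref{lem:riccati}. Finally, with $e=\xi/|\xi|$,
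\[
-2h\,\xi\cdot\nabla_xb=\sigma\beta\,(e\cdot\nabla_xF)(1+b^2)\ge\sigma\beta|v|^2(1+b^2).
\]
This is \eqref{riccati} with $\lambda=0$. Since $\eps^2\tau\le CT$, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:growth} for $1/2<\alpha<1$}\label{sec:inter}

We begin with an averaging step, which is also valid for $\alpha=1/2$. Let $2|\xi_0|^2=n$, with $g_n\ne0$. The substitution $Z=e^{-in\tau J/2}Y$ turns $\partial_\tau Z=\cA(\tau,x,\xi_0+hD)Z$ into
\[
\partial_\tau Y=\big(-2hJ\,\xi_0\cdot\nabla+ih^2J\Delta+\sigma\tilde B\big)Y,\qquad\tilde B=e^{in\tau J/2}Be^{-in\tau J/2}.
\]
The mean of $\tilde B$ is $B_n(u_0(x))$, where
\begin{equation}\label{Bn}
B_n(z)=\begin{pmatrix}0&i\bar g_nz^2\\-ig_n\bar z^2&0\end{pmatrix}.
\end{equation}
Suppose that $Y_0$ and $\sigma^{-1}\partial_\tau Y_0$ are $O(E)$ in every $H^k$, and set
\begin{equation}\label{Zdef}
Z=e^{-in\tau J/2}\Big(I+\sigma\int_0^\tau\big(\tilde B-B_n(u_0)\big)\dd\tau'\Big)Y_0.
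\end{equation}
The integral is periodic in $\tau$. Hence, in every $H^k$,
\begin{multline}\label{residual}
\partial_\tau Z-\cA(\tau,x,\xi_0+hD)Z\\
=e^{-in\tau J/2}\big(\partial_\tau+2hJ\,\xi_0\cdot\nabla-\sigma B_n(u_0)\big)Y_0+O(\eps^2E).
\end{multline}

Now let $1/2<\alpha<1$. Choose $n$ which maximizes $|g_n|$, and put $\mu_\star(r)=|g_n|r^2$. Inequality \eqref{riccati} holds for $b=1$, with $\mu_\star$ in place of $\lambda$. Since $\eps^2=o(\sigma)$, this proves (i).

For $z\neq0$, the matrix $B_n(z)$ has the eigenvalue $|g_n||z|^2$, with the smooth eigenvector $\rho(z)=(i\bar g_nz^2/|g_nz^2|,1)$. Choose a non-zero $\chi_0\in C_c^\infty(\RR^d)$ on whose support $|g_n||u_0|^2>\mu$, and set
\[
Y_0=e^{\sigma|g_n||u_0(x)|^2(\tau-\tau_\star)}\chi_0(x)\,\rho(u_0(x)).
\]
Derivatives in $x$ produce powers of $\sigma(\tau_\star-\tau)$. These are absorbed, because the exponent exceeds $\mu$ by a fixed amount on the support of $\chi_0$. So $Y_0$ satisfies the required bounds. By \eqref{residual}, the residual is $O((h+\eps^2)E)=O(\sigma h^\eta E)$. This proves (ii).

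For (iii), choose $\chi_0$ using $u_\star$ in place of $u_0$. The constant $C_0$ depends only on $\chi_0$, on $\|u_0\|_{W^{m,\infty}}$, and on the margin in $|g_n||u_0|^2>\mu$. These are locally uniform in $u_0$, since $H^s\subset W^{m,\infty}$.\qed

\subsection{Proof of Proposition~\ref{prop:growth} for $\alpha=1/2$}

Let $c_n=\sqrt{2n}/a$. For a line $\ell=\{y+se\}$, put $k(s)=|g_n|^{1/2}u_0(y+se)$. Define on $L^2(\RR)$, for $\lambda\ge0$, the Hilbert--Schmidt operator
\[
T_{n,\ell}(\lambda)f(s)=\frac1{c_n}\int_{-\infty}^sk(s)\,e^{-\lambda(s-s')/c_n}\,k(s')f(s')\dd s'.
\]
For $\lambda>0$ it equals $k(\lambda+c_n\partial_s)^{-1}k$. Replacing $k$ by $|k|$ preserves the norm and makes the kernel non-negative. So the norm is continuous and non-increasing in $\lambda$, and it is at most $|g_n|\|u_0\|^2_{L^\infty}/\lambda$.

The change of variable $s\mapsto\int_{-\infty}^sk^2$ identifies $c_nT_{n,\ell}(0)$ with the Volterra integration operator on an interval of length $L=\int k^2$. That operator has norm $2L/\pi$. Therefore
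\[
\sup_{n,\ell}\|T_{n,\ell}(0)\|=\frac2\pi\,a\,\Gamma X(u_0)>1.
\]
It follows that
\[
\mu_\star\equiv\sup\big\{\lambda\ge0:\ \|T_{n,\ell}(\lambda)\|\ge1\ \text{for some }n,\ell\big\}
\]
is positive and finite.

\smallskip
\noindent{\it Proof of (i).} Fix $\mu_\star<\lambda_0<\lambda_1<\lambda$. The norm $\|T_{n,\ell}(\lambda_0)\|$ is continuous in $\ell$. It tends to zero, uniformly, as $n$ or the distance from $\ell$ to the origin tends to infinity. Its supremum is thus attained, and is less than $1$.

Put $\kappa=\beta(\xi)u_0(x)^2$, $\mathcal T=\frac2a\,\xi\cdot\nabla_x$ and $R_\pm=(\lambda_1\pm\mathcal T)^{-1}$. For fixed $\xi$, the operator $\kappa^{1/2}R_+\kappa^{1/2}$ acts separately on the lines parallel to $\xi$. If $\big|2|\xi|^2-n\big|<\delta$, its kernel on a line $\ell$ is bounded by the modulus of the kernel of
\[
(1-\delta)^{-1/2}\,T_{n,\ell}\big(\lambda_1(1+\delta)^{-1/2}\big).
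\]
For other $\xi$ the operator vanishes. We can therefore fix $\delta$ so that
\begin{equation}\label{contraction}
\sup_\xi\big\|\kappa^{1/2}R_\pm\kappa^{1/2}\big\|_{L^2(\RR^d)\to L^2(\RR^d)}<1.
\end{equation}

We now solve
\begin{equation}\label{super}
(\lambda_1+\mathcal T)p=\kappa q+\lambda_1,\qquad(\lambda_1-\mathcal T)q=\kappa p+\lambda_1.
\end{equation}
With $p=1+p_1$ and $q=1+q_1$, this becomes
\[
p_1-R_+\kappa q_1=R_+\kappa,\qquad q_1-R_-\kappa p_1=R_-\kappa.
\]
By \eqref{contraction}, the operator on the left is inverted by its Neumann series on $L^2(\RR^d)^2$, uniformly in $\xi$. The operators $R_\pm$ preserve positivity, so $p_1,q_1\ge0$. Commuting with $x$-derivatives shows that the inverse is uniformly bounded on every $H^k$. Each $\xi$-derivative of $R_\pm$ costs one $x$-derivative. Hence all $\xi$-derivatives of $p_1$ and $q_1$ are bounded in every $H^k$. Thus $p,q\in S^0$, and $\mathcal Tp,\mathcal Tq\in S^0$ by \eqref{super}.

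The function $b=q/p$ satisfies
\[
2\lambda_1-\mathcal T\log b=\frac{\kappa p+\lambda_1}q+\frac{\kappa q+\lambda_1}p\ge\kappa(b+b^{-1}).
\]
Since $\sigma=ah$, this is \eqref{riccati} with $\lambda_1$ in place of $\lambda$. Lemma~\ref{lem:riccati} gives (i).

\smallskip
\noindent{\it Proof of (ii).} There are $n$, a line $\ell=\{y_0+se\}$ with $y_0\perp e$, and $\mu_0>\mu$, such that $\|T_{n,\ell}(\mu_0)\|=1$. Write $x=y+se$ with $y\perp e$. Let $T(\nu,y)=kRk$, with $R=(\nu+c_n\partial_s)^{-1}$, be the operator on the parallel line through $y$. It is compact and depends smoothly on $y$ and on $\nu>0$.

If $T^*Tf=f$, then $p=Rkf$ and $q=R^*kTf$ belong to $H^1(\RR)$. They satisfy $kq=f$, $kp=Tf$ and
\begin{equation}\label{eigen}
(\nu+c_n\partial_s)p=k^2q,\qquad(\nu-c_n\partial_s)q=k^2p.
\end{equation}
The Wronskian of two solutions of \eqref{eigen} is constant, and so it vanishes for $H^1$ solutions. The top eigenvalue of $T^*T$ is therefore simple at $(\mu_0,y_0)$. Near this point it is smooth in $(\nu,y)$, and so is a real normalized eigenvector $f$.

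The kernel of $T$ is non-negative up to the signs of $k$. We may therefore take $kf\ge0$, and then $p\ge0$. The $\nu$-derivative of the eigenvalue at $(\mu_0,y_0)$ is
\[
2(Tf,\partial_\nu Tf)=-2(k^2p,Rp)<0.
\]
By the implicit function theorem, there is a smooth function $\nu(y)>\mu$ near $y_0$ along which the eigenvalue equals $1$. The corresponding solutions $(p,q)$ are smooth in $y$ with values in $H^1(\RR)$. By \eqref{eigen}, the same holds in every $H^j(\RR)$.

Take $\xi_0=\sqrt{n/2}\;e$ and a cutoff $\chi_0(y)$ supported near $y_0$; no cutoff is needed if $d=1$. Set
\[
Y_0=e^{\sigma\nu(y)(\tau-\tau_\star)}\chi_0(y)\Big(\frac{i\bar g_n}{|g_n|}\,p,\ q\Big).
\]
As before, $Y_0$ and $\sigma^{-1}\partial_\tau Y_0$ are $O(E)$ in every Sobolev norm. We have $2h\,\xi_0\cdot\nabla=\sigma c_n\partial_s$, and $u_0$ is real. So \eqref{Bn} and \eqref{eigen} show that the first term on the right of \eqref{residual} vanishes. The function \eqref{Zdef} thus has residual $O(h^2E)$, which proves (ii).\qed

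\subsection{Proof of Proposition~\ref{prop:growth} for $\alpha=1$}

Here $\sigma=a$. The matrix $\cA$ is $2\pi$-periodic in $\tau$ and traceless. It depends on $x$ only through $z=u_0(x)\in\CC$, and it does so smoothly. Let $\Phi(\tau,\tau';z,\xi)$ be the propagator of the ordinary differential equation $\partial_\tau Z=\cA Z$. Write the spectral radius of $\Phi(2\pi,0)$ as $e^{2\pi a\,\mathfrak m(z,\xi)}$. The function $\mathfrak m\ge0$ is continuous. Conjugation by $e^{i\vartheta J}$ shows that it depends on $z$ only through $|z|$. We need three further facts.

\begin{enumerate}[(1)]
\item {\it High frequencies.} Let
\[
Q_\infty=I-\frac{ag}{|\xi|^2}\begin{pmatrix}0&\phi^2\\\bar\phi^2&0\end{pmatrix}.
\]
Then $i|\xi|^2[J,Q_\infty]+a(B+B^*)=0$. For bounded $z$ and $|\xi|\ge1$, it follows that
\begin{equation}\label{Qinfty}
\partial_\tau Q_\infty+Q_\infty\cA+\cA^*Q_\infty=O(|\xi|^{-2}),
\end{equation}
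together with all derivatives. In particular $\mathfrak m(z,\xi)=O(|\xi|^{-2})$.
\item {\it Zero frequency.} For $\xi=0$, the system is the linearization of the flow $z\mapsto e^{iaG(\tau)|z|^2}z$. This flow is the identity at $\tau=2\pi$, so $\mathfrak m(z,0)=0$.
\item {\it Resonance.} Let $2|\xi|^2=n$ with $g_n\ne0$. The substitution of section~\ref{sec:inter} gives, as $z\to0$,
\[
\Phi(2\pi,0)=(-1)^n\big(I+2\pi aB_n(z)+O(|z|^4)\big).
\]
The matrix $B_n(z)$ is Hermitian with eigenvalues $\pm|g_n||z|^2$. So $\mathfrak m(z,\xi)>0$ for small $z\ne0$.
\end{enumerate}
Consequently
\[
\mu_\star(r)\equiv\max\{\mathfrak m(z,\xi):\ |z|\le r,\ \xi\in\RR^d\}
\]
is positive and continuous for $r>0$.

\smallskip
\noindent{\it Proof of (i).} Choose $r>\|u_0\|_{L^\infty}$ and $\lambda_1$ such that $\mu_\star(r)<\lambda_1<\lambda$. For $|z|\le r$, set
\[
Q_1=\int_0^\infty e^{-2a\lambda_1\tau'}\,\Phi(\tau+\tau',\tau)^*\Phi(\tau+\tau',\tau)\dd\tau'.
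\]
The integral converges with all its derivatives, locally uniformly in $(z,\xi)$. It is periodic in $\tau$ and positive definite, and
\[
\partial_\tau Q_1+Q_1\cA+\cA^*Q_1=2a\lambda_1Q_1-I.
\]
For $|\xi|$ large, $Q_\infty\ge1/2$ and the left side of \eqref{Qinfty} is at most $2a\lambda_1Q_\infty$. Let $\psi\in C_c^\infty(\RR^d;[0,1])$ equal $1$ on a large ball, and set
\[
Q=\psi(\xi)Q_1+(1-\psi(\xi))Q_\infty,\qquad z=u_0(x).
\]
The diagonal of $Q_\infty$ is constant, so $\xi\cdot\nabla_x(JQ+QJ)$ has compact support in $\xi$. Lemma~\ref{lem:energy} applies with $\Lambda=a\lambda_1$ and $\nu=h$, and it gives (i). The constant $c_0$ in that lemma depends on $u_0$ only through $r$.

\smallskip
\noindent{\it Proof of (ii) and (iii).} The function $|u_0|$ takes every value in $(0,\|u_0\|_{L^\infty}]$. So there are $x_0$ and $\xi_0$ with $\mathfrak m(u_0(x_0),\xi_0)>\mu$, and $\xi_0\ne0$ by (2). The two Floquet multipliers at this point have different moduli. Hence, for $z$ in a closed disc $\mathbb D$ about $u_0(x_0)$, the equation $\partial_\tau Z=\cA(\tau,z,\xi_0)Z$ has a solution $e^{a\nu(z)\tau}\rho(\tau,z)$. Here $\nu$ and $\rho$ are smooth, $\rho$ is periodic and does not vanish, and $\Re\nu>\mu$.

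Choose a non-zero $\chi_0\in C_c^\infty(\RR^d)$ whose support is mapped by $u_0$ into the interior of $\mathbb D$, and set
\[
Z=e^{a\nu(u_0(x))(\tau-\tau_\star)}\chi_0(x)\,\rho(\tau,u_0(x)).
\]
Then $Z=O(E)$ in every $H^k$. Its residual is $(2hJ\,\xi_0\cdot\nabla-ih^2J\Delta)Z=O(hE)$. This proves (ii).

For (iii), choose $r$, $\lambda_1$, $\xi_0$, $\mathbb D$ and $\chi_0$ using $u_\star$. These choices remain valid for $u_0$ near $u_\star$ in $H^s$. The constant $C_0$ depends only on them and on $\|u_0\|_{W^{m,\infty}}$.\qed

\appendix

\section{Construction of the approximate solutions}\label{app:approx}

For a function $z(t,x)$, put $\varrho=|z|^2$, $\varphi=\sigma G(\omega t)\varrho$ and $j=\Im(\bar z\nabla z)+\varrho\nabla\varphi$. Define
\begin{align*}
\cF(z)&=(\nabla+i\nabla\varphi)^2z+\gamma\varrho z+2\sigma G\,(\operatorname{div}j)\,z\\
&=\Delta z+\gamma|z|^2z+\sigma G\,P_1(z)+\sigma^2G^2P_2(z),
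\end{align*}
where
\[
P_1=2i\nabla\varrho\cdot\nabla z+i(\Delta\varrho)z+2z\operatorname{div}\Im(\bar z\nabla z),\qquad P_2=\big(|\nabla\varrho|^2+2\varrho\Delta\varrho\big)z.
\]
Let $r=i\partial_tz+\cF(z)$. Then $\partial_t\varrho+2\operatorname{div}j=2\Im(\bar zr)$. Since $\partial_t\varphi=Ag\varrho+\sigma G\partial_t\varrho$, we obtain
\begin{equation}\label{gauge}
\cE[e^{i\varphi}z]=h^2e^{i\varphi}\big(r-2\sigma G\,\Im(\bar zr)\,z\big).
\end{equation}
This is the change of variables of \cite{PKFZ,ZP}. In both parts of Lemma~\ref{lem:approx} we take $U=e^{i\varphi}z$. Since $G(0)=0$, we have $U(0)=z(0)$.

\begin{proof}[Proof of Lemma~\ref{lem:approx}(a)]
Treat $a_h=\sigma/h\in(0,a]$ as a parameter. We seek $z=\sum_kh^kz_k(t,\tau,x)$, periodic in $\tau$, and write $z_k=\langle z_k\rangle+\tilde z_k$. Take $z_0=v$ and $\tilde z_1=\tilde z_2=0$. The terms of order $h^{-2}$, $h^{-1}$ and $h^0$ in $r$ then vanish.

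For $k\ge1$, the coefficient of $h^k$ in $r$ is
\begin{equation}\label{cascade}
i\partial_\tau\tilde z_{k+2}+(i\partial_t+\Delta+\gamma L_v)z_k+R_k,
\end{equation}
where $R_k$ is a polynomial in $a_hG$ and in $z_0,\dots,z_{k-1}$, their conjugates and their $x$-derivatives. Suppose that these functions and $\tilde z_k$ are known. Define $\langle z_k\rangle$ by
\[
(i\partial_t+\Delta+\gamma L_v)\langle z_k\rangle=-\langle R_k\rangle,\qquad\langle z_k\rangle|_{t=0}=-\tilde z_k|_{t=\tau=0}.
\]
This linear equation has Schwartz coefficients and data, so its solution lies in $C^\infty([0,T];\cS)$. The last two terms of \eqref{cascade} now have mean zero. Integration in $\tau$ gives $\tilde z_{k+2}$ such that \eqref{cascade} vanishes.

Truncating the series at $k=N+2$ gives $z(0)=u_0$ and $r=O_\cS(h^N)$, uniformly in $a_h$. Since $R_1=a_hGP_1(v)$, we have $z_1=O_\cS(a_h)$. Hence $z-v=O_\cS(\sigma+h^2)=O_\cS(\sigma)$. The claim follows from \eqref{gauge}.
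\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}(b)]
Set $z^0=u_0$ and $z^{k+1}(t)=u_0+i\int_0^t\cF(z^k)\dd t'$. The map $\cF$ is a polynomial in $z$, $\bar z$ and their derivatives, with coefficients bounded uniformly in $t$ and $\omega$. By induction, $z^{k+1}-z^k=O_\cS(t^{k+1})$ for $t\le1$. For $z=z^{k+1}$ we therefore have
\[
z-u_0=O_\cS(t),\qquad r=\cF(z^{k+1})-\cF(z^k)=O_\cS(t^{k+1}).
\]
Take $k=2N$ and $t\le h^{1/2}$, and apply \eqref{gauge}.
\end{proof}

\section{An escape function with an almost optimal bound}\label{app:escape}

\begin{Lemma}\label{lem:escape}
Let $v\in C^\infty([0,T];\cS)$, $X=\sup_tX(v(t))$ and $\delta>0$. There is a function $F$ on $[0,T]\times\RR^d\times\mathbb S^{d-1}$, bounded with all its derivatives, such that
\[
e\cdot\nabla_xF(t,x,e)\ge|v(t,x)|^2,\qquad|F|\le X/2+\delta.
\]
\end{Lemma}

\begin{proof}
The function
\[
F_0=\frac12\int_\RR\operatorname{sgn}(s)\,|v(t,x-se)|^2\dd s
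\]
satisfies $e\cdot\nabla_xF_0=|v|^2$ and $|F_0|\le X/2$. Its $e$-derivatives may grow along the line $\RR e$, so we modify it there.

For $R\ge1$, let $y=x\cdot e\,(R^2+|x|^2)^{-1/2}$. This function is bounded with all its derivatives, and
\[
|y|\le1,\qquad e\cdot\nabla_xy\ge R^2(R^2+|x|^2)^{-3/2}.
\]
Let $\zeta$ be smooth, odd and non-decreasing, with $\zeta=0$ on $[0,1/4]$ and $\zeta=1$ on $[1/2,\infty)$. Define
\[
F=\big(1-|\zeta(y)|\big)F_0+\frac X2\,\zeta(y)+\delta y.
\]
Then $|F|\le X/2+\delta$. Since $\zeta'(y)\big(X/2-\operatorname{sgn}(y)F_0\big)\ge0$, we also have
\[
e\cdot\nabla_xF\ge\big(1-|\zeta(y)|\big)|v|^2+\delta\,e\cdot\nabla_xy.
\]
Where $\zeta(y)\ne0$ we have $|x|\ge R/4$, and so $e\cdot\nabla_xy\ge17^{-3/2}R^2|x|^{-3}$. For $R$ large this exceeds $|v|^2/\delta$. Hence $e\cdot\nabla_xF\ge|v|^2$ everywhere.

It remains to bound the derivatives of $F_0$ where $|y|\le1/2$. In that region,
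\[
|x-se|^2\ge|x|^2-(x\cdot e)^2\ge\tfrac34|x|^2-\tfrac14R^2.
\]
So $|s|\le|x|+|x-se|\le C(1+|x-se|)$. The powers of $s$ produced by differentiation in $e$ are therefore absorbed by the decay of $v$.
\end{proof}

\end{document}
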